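\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{An optimal ensemble algorithm for deterministic and random parabolic PDEs with arbitrary monotone diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an ensemble algorithm for parabolic equations in which the flux is an arbitrary maximal monotone function of the gradient. The law may be nonlinear, multivalued, degenerate or singular, and may differ from member to member. Each step consists of a pointwise operation and one linear solve, with the same matrix for all members and all steps. The scheme is stable without any condition on the laws, the mesh or the time step. For time-independent laws, initial data in the domain of the operator, and square integrable gradient and flux, the error after $N$ steps is $O(N^{-1/3})$, with a constant independent of the law. This rate is optimal: in the Hilbert space setting of the theorem, no deterministic or randomized algorithm that evaluates the law $N$ times does better, even for autonomous gradient flows. For smooth solutions and any finite contrast, the scheme is first-order accurate. For random laws, a multilevel version computes the mean to accuracy $\varepsilon$ in $O(\varepsilon^{-3})$ steps, which is again optimal.
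\end{abstract}

\section{Introduction}

Uncertainty quantification and data assimilation call for many runs of one model with different inputs. When implicit time stepping is used, every run has its own matrices. Ensemble algorithms, introduced by Jiang and Layton \cite{JL} and extended to varying viscosities in \cite{GJW}, arrange for all runs to share one matrix.

Luo and Wang \cite{LW1} carried this idea over to linear diffusion with variable and random coefficients $a_j$. They treat the mean $\overline a$ implicitly and the fluctuation $a_j-\overline a$ explicitly. They prove first-order convergence if the fluctuation is smaller than the ellipticity constant, and name nonlinear equations as the next goal. A second-order multilevel version appears in \cite{LW2}.

The smallness condition can be traded for a large implicit part, an idea going back to Douglas and Dupont \cite{DD}. It underlies the multistep schemes of \cite{RSSZ}, the ensemble schemes of \cite{FW}, the explicit--implicit--null methods of \cite{WS}, and the linear schemes for the Stefan problem in \cite{BBR,MNV}. These methods need a known upper bound for the diffusivity. No such bound exists for a lognormal coefficient, a Bingham fluid, the singular $p$-Laplacian or total variation flow. The linear scheme of Bartels, Diening and Nochetto \cite{BDN} handles singular flows, but it regularizes the law and changes its matrix at every step.

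This paper determines what one fixed matrix can achieve when nothing is assumed about the law except monotonicity. For $j=1,\dots,J$, consider
\begin{equation}\label{pde}
\left\{\begin{aligned}
u_{j,t}-\nabla\cdot\sigma_j&=f_j,\qquad \sigma_j\in b_j(\mathbf x,t,\nabla u_j) &&\text{in }D\times(0,T),\\
u_j&=0&&\text{on }\partial D\times(0,T),\\
u_j(\cdot,0)&=u_{j,0}&&\text{in }D,
\end{aligned}\right.
\end{equation}
where $D\subset\R^d$ is a bounded Lipschitz domain and each $b_j(\mathbf x,t,\cdot)$ is a maximal monotone graph in $\R^d$.

We first describe the scheme without spatial discretization. Fix a time step $\tau=T/N$, a damping parameter $\gamma\in[0,\frac12]$, and a function $\overline a(\mathbf x)$ between two positive constants. No relation between $\overline a$ and the $b_j$ is required. Each member carries an auxiliary field $p_j^n$ approximating $\sigma_j+\overline a\nabla u_j$. In step $n$, one finds at each point the unique pair with
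\[
\hat\sigma+\overline a\,\hat e=(1-\gamma)p_j^{n-1},\qquad \hat\sigma\in b_j(\mathbf x,t_n,\hat e),
\]
sets $q_j^n=\hat\sigma-\overline a\,\hat e$, and computes
\begin{equation}\label{semi}
\frac{u_j^n-u_j^{n-1}}{\tau}-\nabla\cdot(\overline a\nabla u_j^n)=f_j^n+\nabla\cdot q_j^n,
\qquad p_j^n=q_j^n+2\overline a\nabla u_j^n .
\end{equation}
The operator on the left depends on neither $j$ nor $n$. For a linear law, the pointwise step is $q_j^n=(1-\gamma)\frac{a_j-\overline a}{a_j+\overline a}p_j^{n-1}$. The multiplier never exceeds one in modulus, and this replaces the smallness condition.

The variables $\sigma\pm\overline a\nabla u$ are classical. They appear in the Peaceman--Rachford iteration of Lions and Mercier \cite{LM}, in augmented Lagrangian methods \cite{GL}, and in the Eyre--Milton scheme \cite{EM}. There the iteration is run to convergence. Here one damped iteration is made per time step, even though for a general law the iteration is not a strict contraction.

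Our main result has two parts. For time-independent laws, the error is $O(N^{-1/3})$ uniformly in the law (Theorem \ref{th:main}). No algorithm that accesses the law through its resolvent has a better worst-case rate (Theorem \ref{th:lower}). For comparison, the backward Euler method is first-order accurate for the gradient flows in Theorem \ref{th:lower} \cite{Ru,NSV}, but it requires an exact nonlinear solve in each step. We also recover the orders of \cite{LW1} at arbitrary contrast (Theorem \ref{th:smooth}), and prove convergence to weak solutions for laws that are merely measurable in space and time (Theorem \ref{th:weak}).

Section \ref{sec:not} fixes the setting. Section \ref{sec:det} contains the stability analysis, the error estimates and the lower bound. Random laws are treated in Section \ref{sec:rand}. Section \ref{sec:ex} verifies the hypotheses for several model problems, and Section \ref{sec:con} concludes.

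\section{Notations and preliminaries}\label{sec:not}

The members do not interact, so we drop the index $j$. We write $X\lesssim Y$ if $X\le CY$ with an absolute constant $C$.

Let $H$ and $G$ be separable real Hilbert spaces, with inner products $(\cdot,\cdot)$ and norms $\|\cdot\|$. Let $B:V\to G$ be a closed linear operator whose domain $V$ is dense in $H$ and carries the graph norm. A \emph{law} is a family of maximal monotone sets $\beta(t)\subset G\times G$. Given $u_0\in H$ and $f\in L^1(0,T;H)$, a \emph{solution} is a pair $u\in L^2(0,T;V)\cap C([0,T];H)$, $s\in L^2(0,T;G)$ such that
\begin{equation}\label{abs}
\frac{d}{dt}(u,\varphi)+(s,B\varphi)=(f,\varphi)\quad\forall\varphi\in V,\qquad (Bu,s)\in\beta(t),\qquad u(0)=u_0 .
\end{equation}
Problem \eqref{pde} corresponds to $H=L^2(D)$, $G=L^2(D)^d$, $Bu=\overline a^{1/2}\nabla u$ and $s=\overline a^{-1/2}\sigma$.

If $(u,s)$ and $(\tilde u,\tilde s)$ solve \eqref{abs} with the same law and different data, the energy identity gives
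\begin{equation}\label{contr}
\|(u-\tilde u)(t)\|^2+2\int_0^t(s-\tilde s,B(u-\tilde u))
\le\Big(\|u_0-\tilde u_0\|+\int_0^t\|f-\tilde f\|\Big)^2 .
\end{equation}
The integrand on the left is nonnegative. In particular, $u$ is unique.

By Minty's theorem \cite{Br}, every $p\in G$ can be written uniquely as $p=s+e$ with $(e,s)\in\beta(t)$. The \emph{Cayley map}
\[
C(t)p:=s-e=p-2(I+\beta(t))^{-1}p
\]
is nonexpansive. We assume that $t\mapsto C(t)p$ belongs to $L^2(0,T;G)$ for each $p$.

Following Fitzpatrick \cite{Fi}, we measure the violation of the law by the \emph{gap}
\[
\Gamma_t(e,s):=\sup_{(e',s')\in\beta(t)}(s-s',e'-e)\in[0,\infty],
\]
which vanishes exactly on $\beta(t)$. The identity $\|x-y\|^2=\|x+y\|^2-4(x,y)$ shows that, for all $p,e,s\in G$,
\begin{equation}\label{gap}
\|C(t)p-(s-e)\|^2\le\|p-(s+e)\|^2+4\Gamma_t(e,s).
\end{equation}

\section{The ensemble scheme for deterministic equations}\label{sec:det}

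Let $V_h$ be a finite-dimensional subspace of $V$, and let $\Pi_h$ be the $H$-orthogonal projection onto it. We also allow $V_h=V$ with $\Pi_h=I$.

Put $t_n=n\tau$ and $I_n=(t_{n-1},t_n]$, and let $f^n$ be the mean of $f$ over $I_n$. Let $m_n$ be either normalized Lebesgue measure on $I_n$ or the point mass at $t_n$, and set $C^np=\int C(t)p\;m_n(dt)$. If the law is time-independent, then $C^n=C$ for both choices.

Starting from $u^0=\Pi_hu_0$ and some $p^0\in G$, the scheme finds $u^n\in V_h$ by
\begin{equation}\label{S}
\begin{aligned}
q^n&=C^n\big((1-\gamma)p^{n-1}\big),\\
\tau^{-1}(u^n-u^{n-1},\varphi)+(Bu^n,B\varphi)&=(f^n,\varphi)-(q^n,B\varphi)\qquad\forall\varphi\in V_h,\\
p^n&=q^n+2Bu^n .
\end{aligned}
\end{equation}
This is \eqref{semi} with $p$ and $q$ divided by $\overline a^{1/2}$. The discrete flux is $s^n=q^n+Bu^n$, so that $p^n=s^n+Bu^n$ and $q^n=s^n-Bu^n$.

\subsection{Stability and convergence}

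All estimates rest on one inequality. Suppose $v^n\in V_h$, $\tilde s^n\in G$ and $\rho^n\in H$ satisfy
\begin{equation}\label{dcomp}
\tau^{-1}(v^n-v^{n-1},\varphi)+(\tilde s^n,B\varphi)=(f^n-\rho^n,\varphi)\qquad\forall\varphi\in V_h .
\end{equation}
Define $P^n=\tilde s^n+Bv^n$, $Q^n=\tilde s^n-Bv^n$, and
\[
w^n=u^n-v^n,\qquad x_n=\|p^n-P^n\|,\qquad y_n=\|q^n-Q^n\|.
\]
Subtract \eqref{dcomp} from \eqref{S} and test with $w^n$. Since $4(s^n-\tilde s^n,Bw^n)=x_n^2-y_n^2$, we get
\begin{equation}\label{basic}
\|w^n\|^2+\frac\tau2x_n^2\le\|w^{n-1}+\tau\rho^n\|^2+\frac\tau2y_n^2 .
\end{equation}

\begin{theorem}\label{th:stab}
Let $(u^n,p^n)$ and $(\tilde u^n,\tilde p^n)$ solve \eqref{S} with the same law and different data. Set $E_n=\|u^n-\tilde u^n\|^2+\frac\tau2\|p^n-\tilde p^n\|^2$. For every law, every $V_h$ and every $\tau>0$,
\[
E_n^{1/2}\le E_0^{1/2}+\tau\sum_{k=1}^n\|f^k-\tilde f^k\|.
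\]
\end{theorem}

\begin{proof}
Use the second solution in \eqref{dcomp}. Then $y_n\le x_{n-1}$, because $C^n$ is nonexpansive. Hence \eqref{basic} gives $E_n^{1/2}\le E_{n-1}^{1/2}+\tau\|f^n-\tilde f^n\|$.
\end{proof}

The next lemma compares the scheme with an arbitrary pair of smooth functions, which need not satisfy the law. Unspecified time integrals are over $(0,T)$.

\begin{lemma}\label{lem:comp}
Let $v\in H^1(0,T;V)$, $\tilde s\in H^1(0,T;G)$ and $\rho\in L^1(0,T;H)$ satisfy $(v',\varphi)+(\tilde s,B\varphi)=(f-\rho,\varphi)$ for all $\varphi\in V_h$. Put
\begin{gather*}
P=\tilde s+Bv,\qquad \mathcal K=\|\tilde s'\|+\|Bv'\|,\qquad
\mathcal G=\tau\sum_{n=1}^N\int\Gamma_t(Bv(t),\tilde s(t))\,m_n(dt),\\
\eta_n=\|B(v-\Pi_hv)(t_n)\|,\qquad \eta^2=\tau\sum_{n=0}^N\eta_n^2 .
\end{gather*}
If $0<\gamma\le\frac12$, then
\begin{align*}
\max_n\|u^n-\Pi_hv(t_n)\|^2\lesssim{}&\|u_0-v(0)\|^2+\tau\|p^0-P(0)\|^2+\|\rho\|_{L^1}^2+\mathcal G\\
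&+\gamma\|P\|_{L^2}^2+\gamma^{-1}\big(\tau^2\|\mathcal K\|_{L^2}^2+\eta^2\big).
\end{align*}
\end{lemma}

\begin{proof}
Take $v^n=\Pi_hv(t_n)$ and $\tilde s^0=\tilde s(0)$. For $n\ge1$, let $\tilde s^n$, $\rho^n$ and $\pi_n$ be the means of $\tilde s$, $\rho$ and $\|P\|$ over $I_n$. Then \eqref{dcomp} holds.

Put $Q=\tilde s-Bv$ and $k_n=\int_{t_{n-2}}^{t_n}\mathcal K$, with $t_{-1}:=0$. For $t\in I_n$,
\[
\|P^{n-1}-P(t)\|\le k_n+\eta_{n-1},\quad \|Q^n-Q(t)\|\le k_n+\eta_n,\quad \|P(t)\|\le\pi_n+k_n .
\]
Moreover,
\[
\|(1-\gamma)p^{n-1}-P(t)\|\le(1-\gamma)x_{n-1}+\|P^{n-1}-P(t)\|+\gamma\|P(t)\|.
\]
With $d_n=\gamma\pi_n+3k_n+\eta_{n-1}+\eta_n$, inequality \eqref{gap} therefore yields
\[
\big\|C(t)\big((1-\gamma)p^{n-1}\big)-Q^n\big\|\le\big((1-\gamma)^2x_{n-1}^2+4\Gamma_t(Bv,\tilde s)\big)^{1/2}+d_n .
\]
Square this using $(a+b)^2\le a^2/(1-\gamma)+b^2/\gamma$, and average with respect to $m_n$. By Jensen's inequality,
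\[
y_n^2\le x_{n-1}^2+8\int\Gamma_t(Bv,\tilde s)\,m_n(dt)+d_n^2/\gamma .
\]
Insert this into \eqref{basic}. For $E_n=\|w^n\|^2+\frac\tau2x_n^2$, induction gives
\[
E_n^{1/2}\le\Big(E_0+4\mathcal G+\frac{\tau}{2\gamma}\sum_{k=1}^Nd_k^2\Big)^{1/2}+\|\rho\|_{L^1}.
\]
Finally, $x_0\le\|p^0-P(0)\|+\eta_0$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{dsum}
\tau\sum_{n=1}^Nd_n^2\lesssim\gamma^2\|P\|_{L^2}^2+\tau^2\|\mathcal K\|_{L^2}^2+\eta^2 .
\end{equation}
This proves the lemma.
\end{proof}

We now prove the main error estimate. It assumes no time regularity of the gradient or the flux. The key fact is that averaging a solution in time violates the law only to second order.

Suppose that the law is time-independent and that \eqref{abs} has a solution on $(0,2T)$. Define
\begin{gather*}
R^2=\int_0^{2T}\big(\|Bu\|^2+\|s\|^2\big),\qquad \eta_h^2=\int_0^{2T}\|B(u-\Pi_hu)\|^2,\\
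\osc(\delta)=\sup_{0<\ell\le\delta}\Big(\|u(\ell)-u_0\|+\int_0^{2T-\ell}\|f(t+\ell)-f(t)\|\,dt\Big).
\end{gather*}
Note that $\osc(\delta)\to0$ as $\delta\to0$. We call the data \emph{regular} if $f$ has bounded variation in $H$ and there is $s_0$ with $(Bu_0,s_0)\in\beta$ and $B^*s_0\in H$. For regular data, set
\[
L=\sup_t\|f(t)-B^*s_0\|+\operatorname{Var}f .
\]

\begin{theorem}\label{th:main}
Let $\beta$ be any time-independent maximal monotone law. Let $p^0=0$ and $1/N\le\gamma\le\frac12$. Then
\begin{equation}\label{main}
\max_n\|u^n-\Pi_hu(t_n)\|\lesssim\osc(\tau/\gamma)+\gamma^{1/2}R+\gamma^{-1/2}\eta_h .
\end{equation}
If the data are regular, $N\ge3$ and $\gamma=N^{-2/3}$, then
\begin{equation}\label{third}
\max_n\|u^n-\Pi_hu(t_n)\|\lesssim(LT+R)\,N^{-1/3}+N^{1/3}\eta_h .
\end{equation}
\end{theorem}

\begin{proof}
Let $\delta=\tau/\gamma\in[2\tau,T]$, and abbreviate $\osc=\osc(\delta)$. For $0<\ell\le\delta$, the shifted pair $(u,s)(\cdot+\ell)$ is also a solution. Write $\Delta_\ell u=u(\cdot+\ell)-u$, and similarly for $s$. By \eqref{contr},
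\begin{equation}\label{shift}
\sup_t\|\Delta_\ell u\|\le\osc,\qquad\int_0^{2T-\ell}(\Delta_\ell s,B\Delta_\ell u)\le\tfrac12\osc^2 .
\end{equation}
Let $v(t)$, $\tilde s(t)$ and $\tilde f(t)$ be the means of $u$, $s$ and $f$ over $(t,t+\delta)$. We apply Lemma \ref{lem:comp} with $\rho=f-\tilde f$ and with $m_n$ normalized Lebesgue measure.

We first bound the gap. For $(e',s')\in\beta$, average the inequality $(s-s',Bu-e')\ge0$ over $(t,t+\delta)$. This gives
\[
(\tilde s-s',e'-Bv)\le\frac1\delta\int_t^{t+\delta}(s,Bu)-(\tilde s,Bv).
\]
The right side does not depend on $(e',s')$, and it is a covariance. Hence
\[
\Gamma(Bv(t),\tilde s(t))\le\frac1{2\delta^2}\int_0^\delta\!\!\int_0^\delta\big(s(t+a)-s(t+b),\,Bu(t+a)-Bu(t+b)\big)\,da\,db .
\]
Integrating in $t$ and using \eqref{shift}, we obtain $\mathcal G\le\osc^2/4$.

The other terms are bounded as follows:
\begin{gather*}
\sup_t\|v-u\|\le\osc,\qquad\|\rho\|_{L^1}\le\osc,\qquad\|P\|_{L^2}^2\le2R^2,\\
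\tau\|P(0)\|^2\le2\tau R^2/\delta=2\gamma R^2,\qquad
\gamma^{-1}\tau^2\|\mathcal K\|_{L^2}^2\le8\gamma^{-1}\tau^2R^2/\delta^2=8\gamma R^2 .
\end{gather*}
Each time lies in at most $2\delta/\tau$ of the windows $(t_n,t_n+\delta)$, so $\eta^2\le2\eta_h^2$. This proves \eqref{main}.

For regular data, $(u_0,s_0)$ is a stationary solution with source $B^*s_0$. Then \eqref{contr} gives $\osc(\delta)\le L\delta$, and \eqref{third} follows.
\end{proof}

\begin{remark}
The constants are absolute, and the parameter $\gamma=N^{-2/3}$ uses no information about the member. If $\eta_h=O(h^l)$, then the choice $\gamma=\max(N^{-2/3},h^l)$ gives the bound $O(N^{-1/3}+h^{l/2})$, with no relation between $\tau$ and $h$.
\end{remark}

Smoother solutions give better rates, also for time-dependent laws.

\begin{theorem}\label{th:smooth}
Let $u\in H^1(0,T;V)$ and $s\in H^1(0,T;G)$ solve \eqref{abs}, with the inclusion holding $m_n$-almost everywhere for each $n$. Define $P,\mathcal K,\eta$ as in Lemma \ref{lem:comp} with $(v,\tilde s)=(u,s)$. Let $p^0=P(0)$ and $w^n=u^n-\Pi_hu(t_n)$.
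\begin{enumerate}
\item[(a)] For every law and $0<\gamma\le\frac12$,
\[
\max_n\|w^n\|^2\lesssim\gamma\|P\|_{L^2}^2+\gamma^{-1}\big(\tau^2\|\mathcal K\|_{L^2}^2+\eta^2\big).
\]
Thus the temporal error is $O(N^{-1/2})$ for $\gamma=1/N$.
\item[(b)] Suppose each $C(t)$ has Lipschitz constant at most $\vartheta<1$, and put $\chi=1/(1-\vartheta)$. Then for $0\le\gamma\le\frac12$,
\[
\max_n\|w^n\|^2+\frac\tau\chi\sum_{n=1}^N\|Bw^n\|^2\lesssim\chi\big(\gamma^2\|P\|_{L^2}^2+\tau^2\|\mathcal K\|_{L^2}^2+\eta^2\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Lemma \ref{lem:comp} with $\rho=0$ and $\mathcal G=0$.

For (b), use the notation of that proof. Now $Q(t)=C(t)P(t)$, so $y_n\le\vartheta x_{n-1}+d_n$, and hence $y_n^2\le\vartheta x_{n-1}^2+\chi d_n^2$. Also $w^0=0$ and $x_0\le\eta_0$. Summing \eqref{basic} gives
\[
\max_n\|w^n\|^2+\frac\tau\chi\sum_{n=1}^Nx_n^2\lesssim\tau\eta_0^2+\chi\tau\sum_{n=1}^Nd_n^2 .
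\]
The claim follows from $2\|Bw^n\|\le x_n+y_n$ and \eqref{dsum}.
\end{proof}

For a linear law with $\kappa^{-1}\le a/\overline a\le\kappa$, we may take $\chi=(1+\kappa)/2$. With $\gamma\le1/N$ and $\eta=O(h^l)$, part (b) gives the order $O(\tau+h^l)$ of \cite{LW1} for every $\kappa$. The value of $\kappa$ need not be known.

Next we drop all regularity, including the square integrability of the gradient and the flux. Consider \eqref{pde}, with $\overline a=1$ to simplify the notation. Let the resolvent of $b$ be measurable in $(\mathbf x,t)$. Suppose that, for some $1<r<\infty$, $c_0>0$ and $k\in L^1(D\times(0,T))$,
\begin{equation}\label{growth}
\sigma\cdot e\ge c_0\big(|e|^r+|\sigma|^{r'}\big)-k(\mathbf x,t)\qquad\text{whenever }\sigma\in b(\mathbf x,t,e).
\end{equation}
The pair with $\sigma+e=0$ then satisfies $|e|^2\le k$, so the assumptions of Section \ref{sec:not} hold. Let $V_h\subset H_0^1(D)\cap W^{1,\infty}(D)$, and assume that every function in $C_c^\infty(D)$ is a $W^{1,\infty}$ limit of elements of $V_h$ as $h\to0$.

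\begin{theorem}\label{th:weak}
Let $u_0\in L^2(D)$ and $f\in L^1(0,T;L^2(D))$. Let $(u,\sigma)$ be a weak solution of \eqref{pde}, with $u\in L^r(0,T;W_0^{1,r}(D))\cap C([0,T];L^2(D))$ and $\sigma\in L^{r'}$. Take $p^0=0$ and $m_n$ normalized Lebesgue measure. Then
\[
\max_n\|u^n-u(t_n)\|\to0\qquad\text{as }h\to0,\ \gamma\to0,\ \gamma\ge1/N .
\]
\end{theorem}

\begin{proof}
Let $g(\mathbf x,t,e,\sigma)$ be the gap of the graph $b(\mathbf x,t,\cdot)$. The function $g+e\cdot\sigma$ is convex in $(e,\sigma)$. By \eqref{growth} and Young's inequality, $0\le g\le C(|e|^r+|\sigma|^{r'})+k$. Hence $g$ is continuous in $(e,\sigma)$, and the functional $\iint g$ is continuous on $L^r\times L^{r'}$. It vanishes at $(\nabla u,\sigma)$, and it bounds the quantity $\mathcal G$ of Lemma \ref{lem:comp}.

Let $W=W_0^{1,r}(D)\cap L^2(D)$ and $Z=\{z\in L^{r'}(D)^d:\nabla\cdot z\in L^2(D)\}$. The space $C_c^\infty(D)$ is dense in $W$. Also, $C^\infty(\overline D)^d$ is dense in $Z$. To see this, suppose $(F,w)\in L^r\times L^2$ satisfies $\int(F\cdot z+w\nabla\cdot z)=0$ for all smooth $z$. Then the extension of $w$ by zero has gradient $F$, so $w\in W$. By density of $C_c^\infty(D)$ in $W$, the integral vanishes for all $z\in Z$.

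Extend $u$ evenly, and $\sigma$ and $f$ oddly, across $t=T$. This preserves the equation $u_t-\nabla\cdot\sigma=f$. Forward mollification in time produces a pair in $C^\infty([0,T];W\times Z)$. Approximate this pair in $C^1([0,T];W\times Z)$ by finite sums of products of smooth functions of $t$ and of $\mathbf x$. Given $\varepsilon>0$, we thus find such sums $v$ and $\tilde s$, with $v$ compactly supported in $D$, for which
\[
\sup_t\|v-u\|+\|f-v_t+\nabla\cdot\tilde s\|_{L^1(0,T;L^2)}+\Big(\iint g(\cdot,\nabla v,\tilde s)\Big)^{1/2}<\varepsilon .
\]
Replace the spatial factors of $v$ by their approximations in $V_h$. For small $h$ this inequality persists, $\eta=0$, and $P$ and $\mathcal K$ are bounded independently of $h$. Since $\tau^2/\gamma\le T\tau$, Lemma \ref{lem:comp} shows that the upper limit of the error is $\lesssim\varepsilon$.
\end{proof}

\subsection{Optimality}

We allow an \emph{algorithm} to know $H$, $G$, $B$, $u_0$, $f$ and $T$, and to compute with them without limit. In particular, shared linear solves are free. It learns about $\beta$ only through \emph{evaluations}: it chooses $\lambda>0$ and $p\in G$, and receives $(I+\lambda\beta)^{-1}p$. The algorithm may be nonlinear, adaptive and randomized. Scheme \eqref{S} makes one evaluation per step.

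\begin{theorem}\label{th:lower}
There is an absolute constant $c_*>0$ with the following property. For every $N\ge1$, there are finite-dimensional spaces $H=V$ and $G$, an operator $B$, and a family of laws $\beta=\partial\Phi$, with $\Phi$ convex and lower semicontinuous, such that:
\begin{enumerate}
\item[(a)] for $T=1$, $f=0$ and $u_0=0$, each law in the family has a solution and regular data, with $L\le4$ and $R\le9$;
\item[(b)] for every algorithm that makes at most $N$ evaluations and returns $\tilde u\in H$, some law in the family satisfies
\[
\big(E\|\tilde u-u(1)\|^2\big)^{1/2}\ge c_*N^{-1/3}.
\]
\end{enumerate}
\end{theorem}

The proof has two parts. We first hide $M$ vectors so that finding them costs about $MK$ evaluations. We then build a gradient flow that produces and stores these vectors one after another.

Random rotations are a standard tool for query lower bounds; see \cite{SER}, and \cite{NY} for their deterministic counterpart. The determinant argument below is modeled on Bode's sensitivity integral in control theory.

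For a subspace $S\subset X\times X$, let $P_S$ be the orthogonal projector onto $S$. Let $P_0$ be the orthogonal projector onto $S_0=\{y:(y,0)\in S\}$.

\begin{lemma}\label{lem:hide}
Let $M,K,N$ be positive integers with $N\le MK/12$. There are a Euclidean space $X$, orthonormal vectors $g_1,\dots,g_M\in X$, and a random subspace $S\subset X\times X$ such that the vectors $h_k=P_0g_k$ have these properties:
\begin{enumerate}
\item[(a)] $(h_k,h_l)=(h_k,g_l)=\frac12\delta_{kl}$;
\item[(b)] for each $k$ there is $\zeta_k$ with $\|\zeta_k\|\le K$ and $(g_k-h_k,\zeta_k)\in S^\perp$;
\item[(c)] any algorithm that applies $P_S$ at most $N$ times and returns $y_1,\dots,y_M$ satisfies $E\sum_k\|y_k-h_k\|^2\ge M/256$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a polynomial inequality.}
Let $\theta_0=2\arctan(1/K)$. Take the harmonic measure of $[-1,\cos\theta_0]$ seen from the point $1$. Lift it symmetrically, through $\cos\theta$, to a probability measure $\mu$ on $\Theta=\{\theta_0\le|\theta|\le\pi\}$.

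The Green function of the complement of this interval, with pole at infinity, has the value $2\operatorname{arsinh}(1/K)\le2/K$ at the point $1$. For a polynomial $Q$ of degree at most $n$, the difference of $\log|Q|$ and $n$ times the Green function is subharmonic on this complement, including at infinity. Therefore
\[
\log|Q(1)|\le\int\log|Q(\cos\theta)|\,d\mu+2n/K .
\]
Let $F$ be a real trigonometric polynomial of degree at most $2N$. Applying the last inequality to $Q(\cos\theta)=F(\theta)F(-\theta)$ gives
\begin{equation}\label{bode}
\log|F(0)|\le\int\log|F|\,d\mu+4N/K .
\end{equation}

\emph{Step 2: the subspace.}
By Carath\'eodory's theorem, some finitely supported probability measure $\mu'$ on $\Theta$ has the same trigonometric moments as $\mu$ up to degree $4N$. Put
\[
X_0=L^2\big(\tfrac12(\delta_0+\mu');\R^M\big),\quad n_0=\dim X_0,\quad n_1=4n_0(2N+M),\quad X=X_0^{\,n_1}.
\]
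Let $e_k\in X_0$ be the $k$th constant unit vector, and let $g_k=(e_k,0,\dots,0)$. Let $S'$ be the fixed space of the reflection
\[
\mathsf R(x,x')=(x\cos\theta+x'\sin\theta,\ x\sin\theta-x'\cos\theta)
\]
of $X\times X$. Then $(x,0)\in S'$ exactly when $x$ is supported at $\theta=0$. Thus (a) and (b) hold for $S'$, with $h_k=1_{\{\theta=0\}}g_k$ and $\zeta_k=-\cot(\theta/2)1_{\{\theta\ne0\}}g_k$.

Let $U$ be Haar distributed among the orthogonal maps of $X$ that fix every $g_k$, and set $S=(U\times U)S'$. Properties (a) and (b) are preserved.

\emph{Step 3: what an algorithm can produce.}
Fix the random bits of the algorithm. We keep a subspace $\mathcal E\subset X$ on which $U$ has been revealed, starting from the span of the $g_k$. Given a query $(x,x')$, we reveal $U^Tx$ and $U^Tx'$. We then form $(a,a')=\mathsf R(U^Tx,U^Tx')$ and reveal $Ua$ and $Ua'$. The vectors $U^Tx$, $U^Tx'$, $a$, $a'$ are added to $\mathcal E$. This information determines $P_S(x,x')$. At the end we reveal each $U^Ty_k$.

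Given the past, $U$ is uniformly distributed among the orthogonal maps with the revealed restriction. So $U^Tx$ is a vector of $\mathcal E$ plus a multiple of a uniform unit vector in $\mathcal E^\perp$. We may generate that unit vector by projecting a fresh standard Gaussian vector onto $\mathcal E^\perp$ and normalizing. Hence there are $2N+M$ independent standard Gaussian vectors such that each $U^Tx$, $U^Tx'$ and $U^Ty_k$ is a linear combination of the $g_l$, the Gaussian vectors, and earlier vectors $a,a'$.

View elements of $X$ as $n_0\times n_1$ matrices. The rows of the Gaussian vectors span a uniformly random subspace of $\R^{n_1}$ of dimension $n_1/4$. By Markov's inequality, with probability at least $\frac12$ the projection of the first coordinate vector onto this subspace has squared length at most $\frac12$. On this event there is a vector $\xi$ orthogonal to all the rows, with $\xi_1=1$ and $|\xi|^2\le2$.

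The map $X\to X_0$ given by $(x_i)\mapsto\sum_i\xi_ix_i$ has norm at most $\sqrt2$. It commutes with multiplication by functions of $\theta$, annihilates the Gaussian vectors, and sends $g_k$ to $e_k$.

The images of the $2N$ vectors $a,a'$ therefore form the columns of a matrix function $\mathsf W(\theta)$ with $\mathsf W=\mathsf A+\mathsf W\mathsf L$. Here $\mathsf A$ and $\mathsf L$ are trigonometric polynomials of degree at most one, and $\mathsf L$ is strictly upper triangular. The images of the $U^Ty_k$ are the columns of
\[
\mathsf Y(\theta)=\mathsf Y_0+\mathsf A(\theta)(I-\mathsf L(\theta))^{-1}\mathsf Z ,
\]
where $\mathsf Y_0$ and $\mathsf Z$ are constant. This $M\times M$ matrix has degree at most $2N$. By the choice of $\mu'$, in the Frobenius norm,
\begin{equation}\label{frob}
4\sum_k\|y_k-h_k\|^2\ge|\mathsf Y(0)-I|^2+\int|\mathsf Y|^2\,d\mu .
\end{equation}

\emph{Step 4: the determinant.}
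Suppose the right side of \eqref{frob} is at most $M/32$. Then at most $M/8$ singular values of $\mathsf Y(0)-I$ exceed $\frac12$. So $\mathsf Y(0)$ has at least $m=\lceil M/2\rceil$ singular values that are at least $\frac12$. Choose $M\times m$ isometries $O_1,O_2$ such that $F=\det(O_1^T\mathsf YO_2)$ satisfies $|F(0)|\ge2^{-m}$.

Since $\det(I-\mathsf L)=1$, the Schur complement formula gives
\[
F=\det\begin{pmatrix}I-\mathsf L&-\mathsf ZO_2\\O_1^T\mathsf A&O_1^T\mathsf Y_0O_2\end{pmatrix}.
\]
Only the first $2N$ columns depend on $\theta$, so $F$ has degree at most $2N$. The arithmetic--geometric mean inequality gives $|F|^{2/m}\le|\mathsf Y|^2/m$. By Jensen's inequality,
\[
\int\log|F|\,d\mu\le\frac m2\log\frac{M}{32m}\le-2m\log2 .
\]
Now \eqref{bode} implies $m\log2\le4N/K\le M/3$. This is false, because $\log2>\frac23$.

Hence $\sum_k\|y_k-h_k\|^2>M/128$ with probability at least $\frac12$, which proves (c).
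\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Apply Lemma \ref{lem:hide} with $M=\lceil(12N)^{1/3}\rceil$ and $K=M^2$. Put
\[
\Delta=\frac1{3M},\qquad c_i=i\Delta,\qquad\Lambda=(8\Delta)^{-1/2},\qquad A=\frac{\Lambda\Delta^2}{12}.
\]

\emph{Step 1: the law.}
Let $H=\R\times X\times X^M$, with elements $u=(c,x)$ and $x=(y,z_1,\dots,z_M)$. The variable $c$ will act as a clock, and the $z_k$ as storage. For $k=1,\dots,M$, define the convex functions
\[
\psi_{3k-2}=A-(g_k,y),\qquad\psi_{3k-1}=\|y-z_k\|,\qquad\psi_{3k}=\|y\|,
\]
and set
\[
\phi(u)=(c-2)^2+\max\Big\{0,\ \max_{1\le i\le3M}\big[\psi_i(x)/\Lambda-(c-c_i)^2\big]\Big\}.
\]
Since $(c-2)^2-(c-c_i)^2$ is affine, $\phi$ is a maximum of convex functions.

Let $G=H\times X\times X$ and $Bu=(u,y/A,0)$. Let $\Phi$ be the sum of $\phi$ on the first factor and the indicator function of $S$ on the last two. Only $S$ is unknown, so one evaluation of $\partial\Phi$ amounts to one application of $P_S$. With $s=(s_1,s_2,s_3)$, equation \eqref{abs} reads
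\begin{equation}\label{flow}
u'+s_1+(0,s_2/A,0,\dots,0)=0,\quad s_1\in\partial\phi(u),\quad y\in S_0,\quad(s_2,s_3)\in S^\perp .
\end{equation}

\emph{Step 2: the path.}
We construct the solution explicitly. The component $x$ starts at $0$ and follows a polygon with $3M$ segments. On segments $3k-2$, $3k-1$ and $3k$, only $(y,z_k)$ moves, through
\[
(0,0)\to(2Ah_k,0)\to(Ah_k,Ah_k)\to(0,Ah_k).
\]
On segment $i$, the function $\psi_i$ decreases linearly to $0$ from an initial value $a_i\le\sqrt2A$. Along the whole polygon, $y\in S_0$, and every $\psi_j$ is at most $3A=\Lambda\Delta^2/4$.

For $c\in[c_{i-1},c_i]$, let $x(c)$ be the point of segment $i$ at which $\psi_i=\min\{a_i,\Lambda(c_i-c)^2\}$. For $c\ge1$, let $x(c)$ be the end of the polygon. Thus $x$ moves along segment $i$ only while $0<c_i-c<\Delta/2$.

We claim that $\psi_j(x(c))\le\Lambda(c-c_j)^2$ for all $j$ and $c$. If $|c-c_j|\ge\Delta/2$, this follows from $\psi_j\le3A$. If $c_j-\Delta/2<c\le c_j$, it holds by definition. If $c_j<c<c_j+\Delta/2$, then $\psi_j=0$.

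So the outer maximum in $\phi$ vanishes along the path. While $x$ moves along segment $i$, the $i$th term also attains this maximum, and therefore
\begin{equation}\label{subgr}
\big(2(c-2)+2\omega(c_i-c),\ \omega\,n_i/\Lambda\big)\in\partial\phi(c,x(c)),\qquad0\le\omega\le1,
\end{equation}
where $n_i=\nabla\psi_i$. With $\omega=0$, the inclusion holds at all times.

In the coordinates $(y,z_k)$, the three gradients are $(-g_k,0)$, $\sqrt2(h_k,-h_k)$ and $\sqrt2(h_k,0)$. Let $\hat n_i$ be $n_i$ with $g_k$ replaced by $h_k$. Then $(n_i,\hat n_i)=\|\hat n_i\|^2\in[\frac12,2]$. During the motion,
\[
\frac{dx}{dc}=-\alpha\hat n_i,\qquad\alpha=\frac{2\Lambda(c_i-c)}{\|\hat n_i\|^2}\le2\Lambda\Delta,\qquad\Big\|\frac{dx}{dc}\Big\|\le\sqrt2\Lambda\Delta\le1 .
\]
Put $\alpha=0$ when $x$ is at rest.

\emph{Step 3: the dynamics.}
Define the clock by
\[
c'=\frac{2(2-c)}{1+\|dx/dc\|^2},\qquad c(0)=0 .
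\]
Then $c<2$ and $c'\le4$. Also $c'\ge1$ as long as $c\le1$, so $c(1)\ge1$.

Let $s_1$ be the vector in \eqref{subgr} with $\omega=\Lambda\alpha c'$. This is admissible, since $\omega\le8\Lambda^2\Delta=1$. On segment $3k-2$, let $(s_2,s_3)=A\alpha c'(g_k-h_k,\zeta_k)\in S^\perp$. On the other segments, let $(s_2,s_3)=0$.

The clock component of \eqref{flow} is
\[
c'+2(c-2)+2\omega(c_i-c)=c'\big(1+\alpha^2\|\hat n_i\|^2\big)-2(2-c)=0 .
\]
For the remaining components, $x'+\omega n_i/\Lambda=\alpha c'(n_i-\hat n_i)$, which is cancelled by the term $s_2/A$. So \eqref{flow} holds for almost every $t>0$.

We have $\|u\|\le3$ and $\|y/A\|\le\sqrt2$, so $\|Bu\|^2\le11$. Next, $\|s_1\|^2\le(4+\Delta)^2+16\Delta<24.5$. Since $A\alpha c'=A\omega/\Lambda\le\Delta^2/12$,
\[
\|(s_2,s_3)\|\le\frac{\Delta^2}{12}(1+M^2)\le\frac1{54}.
\]
Hence $R^2\le72$. At $t=0$ we may take $s_1=(-4,0)$ and $s_2=s_3=0$, which gives $L=4$. This proves (a).

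Finally, $z_k(1)=Ah_k$ for every $k$. By Lemma \ref{lem:hide}(c), the mean square error, averaged over $S$, is at least
\[
\frac{A^2M}{256}=\frac1{256\cdot1152\cdot27\,M^2}.
\]
Since $M\lesssim N^{1/3}$, part (b) follows.
\end{proof}

\begin{remark}
Under its hypotheses, the order $\frac12$ in Theorem \ref{th:smooth}(a) cannot be improved either, even by a fully implicit method for the linear heat equation. Take $D=(0,\pi)$, $T=1$, $f=0$, and $u_0=k^{-1}\sin kx$ with $k=\lceil\sqrt N\rceil$.

Suppose a deterministic method, run on $a\equiv0$, inspects the coefficient at a set $\mathcal T$ of $N$ times. It cannot distinguish $a\equiv0$ from $a(t)=\min\{\operatorname{dist}(t,\mathcal T),1/N\}$. For both coefficients, $u=\exp(-k^2\int_0^ta)\,u_0$, and $u_x$ and $au_x$ are bounded in $H^1(0,1;L^2)$ uniformly in $N$. For the second one, $\int_0^1a\ge1/(8N)$. So the two solutions differ at $t=1$ by at least $(1-e^{-1/8})\|u_0\|\gtrsim N^{-1/2}$.
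\end{remark}

\section{The ensemble scheme for equations with random laws}\label{sec:rand}

Now let the time-independent law $\beta$, the source $f$ and the initial value $u_0$ be random. We assume that $u_0$, $f$ and $Cp$, for each $p\in G$, are measurable. We also assume that, almost surely, the data are regular and a solution exists on $(0,2T)$, and that
\[
\mathcal M^2:=E\big[(LT+R)^2+\|u(T)\|^2\big]<\infty .
\]
No bound on the contrast or on the fluctuation of the law is imposed. We state the result for $V_h=V$. It holds unchanged for finite element spaces whose contribution to the mean square error is at most a fixed multiple of the temporal one.

The method is a multilevel Monte Carlo estimator \cite{Gi,LW2} built on \eqref{S}:
\begin{enumerate}
\item For $l=0,\dots,l_*$, set $N_l=2^{l+2}$. Let $U_l$ be the final value of \eqref{S} with $N=N_l$, $\gamma=N_l^{-2/3}$ and $p^0=0$. Put $U_{-1}=0$.
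\item On level $l$, draw $J_l=\lceil2^{5(l_*-l)/6}\rceil$ independent samples of the input, and compute $U_l-U_{l-1}$ for each.
\item Return the sum $\Psi$ of the $l_*+1$ sample means.
\end{enumerate}
There is one matrix for each step size. It does not depend on the samples, so the computed members are independent.

\begin{theorem}\label{th:rand}
Let $0<\varepsilon<1$ and $l_*=\lceil3\log_2(1/\varepsilon)\rceil$. Then
\[
E\big\|E[u(T)]-\Psi\big\|^2\lesssim\mathcal M^2\varepsilon^2,
\]
and the total number of steps over all members is $\lesssim\varepsilon^{-3}$. No algorithm with a budget of $o(\varepsilon^{-3})$ evaluations achieves this accuracy for all such problems.
\end{theorem}

\begin{proof}
By \eqref{third}, $E\|U_l-u(T)\|^2\lesssim\mathcal M^22^{-2l/3}$. This bounds the squared bias, for $l=l_*$, and the variance of each $U_l-U_{l-1}$. The variance of $\Psi$ is therefore
\[
\lesssim\mathcal M^2\sum_l2^{-2l/3}2^{-5(l_*-l)/6}\lesssim\mathcal M^22^{-2l_*/3}\le\mathcal M^2\varepsilon^2 .
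\]
The number of steps is $\lesssim\sum_l2^l\,2^{5(l_*-l)/6}\lesssim2^{l_*}\lesssim\varepsilon^{-3}$.

A deterministic law is a special case of a random one, so the last claim follows from Theorem \ref{th:lower}.
\end{proof}

Thus the mean costs no more, up to a constant, than a single member. For linear laws, one may instead take expectations in Theorem \ref{th:smooth}(b). The scheme is then first-order accurate in mean square whenever the right side there has finite expectation. The contrast may be unbounded, as it is for lognormal coefficients.

\section{Examples}\label{sec:ex}

We check the hypotheses of Theorem \ref{th:main} in three cases. The rates refer to the time-discrete scheme, and $\overline a=1$.

\subsection{Total variation flow and other homogeneous laws}

Let $D$ be the torus, $f=0$, and $u_0$ Lipschitz. Let $b$ be any maximal monotone graph that is defined on all of $\R^d$ and independent of $(\mathbf x,t)$. This includes the $r$-Laplacian for every $1\le r<\infty$.

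Replace $b$ by its Yosida approximation plus a small multiple of the identity. The comparison principle and translation invariance give $|\nabla u|\le\operatorname{Lip}(u_0)$. The flux is then bounded, because $b$ is locally bounded. Both bounds persist in the limit, which is a solution by Minty's argument. Hence $R<\infty$.

Testing with $u-u_0$ gives $\osc(\delta)=O(\delta^{1/2})$. So \eqref{main} with $\gamma=N^{-1/2}$ gives the rate $N^{-1/4}$. If some selection of $b(\nabla u_0)$ has square integrable divergence, \eqref{third} gives the rate $N^{-1/3}$. For total variation flow, the pointwise step is explicit: $Cp=2p/\max(1,|p|)-p$.

\subsection{Filtration equations}

Consider $u_t=\Delta\theta$ with $\theta\in b(u)$ and $\theta=0$ on $\partial D$. Here $b$ is a maximal monotone graph defined on all of $\R$, with $0\in b(0)$. Take $H=H^{-1}(D)$, $V=G=L^2(D)$ and $Bu=u$. The shared operator is again $I-\tau\Delta$.

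For bounded $u_0$, the maximum principle gives $R<\infty$. The data are regular if $b(u_0)$ has a selection in $H_0^1(D)$. We obtain the rate $N^{-1/3}$ in $H^{-1}(D)$. The graph need not be Lipschitz, so fast diffusion is included.

\subsection{Viscoplastic flow}

For slow Bingham flow, let $H$ consist of solenoidal fields and let $B$ be the symmetric gradient. The law is $s\in\nu e+g\,\partial|e|$, with measurable viscosity $\nu$ bounded above and away from zero, and bounded yield stress $g\ge0$. The energy estimate gives $R<\infty$. All members share one Stokes matrix, and the yield condition is not regularized.

\section{Conclusion}\label{sec:con}

One fixed matrix suffices for every maximal monotone diffusion law, with no stability restriction. The error is $O(N^{-1/3})$ uniformly in the law, and no method based on evaluations of the law has a better worst-case rate. The mean of a random problem can be computed at the same optimal cost.

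Two limits of these results should be noted. The uniform rate requires a square integrable gradient and flux. Without this, under \eqref{growth}, we have proved convergence but no rate. Also, the lower bound concerns the abstract class \eqref{abs}, in spaces of large dimension. It does not exclude faster convergence for a particular scalar equation such as total variation flow.

\begin{thebibliography}{99}
\bibitem{BDN} S. Bartels, L. Diening, and R. H. Nochetto, \emph{Unconditional stability of semi-implicit discretizations of singular flows}, SIAM J. Numer. Anal., 56 (2018); arXiv:1712.03260.
\bibitem{BBR} A. E. Berger, H. Brezis, and J. C. W. Rogers, \emph{A numerical method for solving the problem $u_t-\Delta f(u)=0$}, RAIRO Anal. Num\'er., 13 (1979).
\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
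\bibitem{DD} J. Douglas and T. Dupont, \emph{Alternating-direction Galerkin methods on rectangles}, in Numerical Solution of Partial Differential Equations II, Academic Press, 1971.
\bibitem{EM} D. J. Eyre and G. W. Milton, \emph{A fast numerical scheme for computing the response of composites using grid refinement}, Eur. Phys. J. Appl. Phys., 6 (1999).
\bibitem{FW} J. A. Fiordilino and M. Winger, \emph{Unconditionally energy stable and first-order accurate numerical schemes for the heat equation with uncertain temperature-dependent conductivity}, Int. J. Numer. Anal. Model., 20 (2023), pp. 805--831.
\bibitem{Fi} S. Fitzpatrick, \emph{Representing monotone operators by convex functions}, Proc. Centre Math. Anal. Austral. Nat. Univ., 20 (1988).
\bibitem{Gi} M. B. Giles, \emph{Multilevel Monte Carlo path simulation}, Oper. Res., 56 (2008).
\bibitem{GL} R. Glowinski and P. Le Tallec, \emph{Augmented Lagrangian and Operator-Splitting Methods in Nonlinear Mechanics}, SIAM, 1989.
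\bibitem{GJW} M. Gunzburger, N. Jiang, and Z. Wang, \emph{An efficient algorithm for simulating ensembles of parameterized flow problems}, arXiv:1705.09350.
\bibitem{JL} N. Jiang and W. Layton, \emph{An algorithm for fast calculation of flow ensembles}, Int. J. Uncertain. Quantif., 4 (2014).
\bibitem{LM} P.-L. Lions and B. Mercier, \emph{Splitting algorithms for the sum of two nonlinear operators}, SIAM J. Numer. Anal., 16 (1979).
\bibitem{LW1} Y. Luo and Z. Wang, \emph{An ensemble algorithm for numerical solutions to deterministic and random parabolic PDEs}, SIAM J. Numer. Anal., 56 (2018); arXiv:1710.06418.
\bibitem{LW2} Y. Luo and Z. Wang, \emph{A multilevel Monte Carlo ensemble scheme for solving random parabolic PDEs}, arXiv:1802.05743.
\bibitem{MNV} E. Magenes, R. H. Nochetto, and C. Verdi, \emph{Energy error estimates for a linear scheme to approximate nonlinear parabolic problems}, RAIRO Mod\'el. Math. Anal. Num\'er., 21 (1987), pp. 655--678.
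\bibitem{NY} A. S. Nemirovski and D. B. Yudin, \emph{Problem Complexity and Method Efficiency in Optimization}, Wiley, 1983.
\bibitem{NSV} R. H. Nochetto, G. Savar\'e, and C. Verdi, \emph{A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations}, Comm. Pure Appl. Math., 53 (2000).
\bibitem{RSSZ} R. R. Rosales, B. Seibold, D. Shirokoff, and D. Zhou, \emph{Unconditional stability for multistep ImEx schemes: theory}, SIAM J. Numer. Anal., 55 (2017); arXiv:1609.04130.
\bibitem{Ru} J. Rulla, \emph{Error analysis for implicit approximations to solutions to Cauchy problems}, SIAM J. Numer. Anal., 33 (1996).
\bibitem{SER} M. Simchowitz, A. El Alaoui, and B. Recht, \emph{Tight query complexity lower bounds for PCA via finite sample deformed Wigner law}, in Proc. 50th ACM STOC, 2018.
\bibitem{WS} Y. Wu and C.-W. Shu, \emph{Energy stability of explicit--implicit--null time discretizations for a class of nonlinear degenerate parabolic equations with state-dependent coefficients}, arXiv:2610.34539.
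\end{thebibliography}

\end{document}
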